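\documentclass[twoside,a4paper,reqno,11pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb}
\usepackage[top=30mm,right=30mm,bottom=30mm,left=30mm]{geometry}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\rk}{Rk}
\newcommand{\gap}{\vspace{2mm}\noindent}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{The depth of simple algebraic groups in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The depth of a simple algebraic group, namely the least length of an unrefinable chain of connected subgroups, is at most $6$ in characteristic zero. In characteristic $p>0$ the known bounds range from an inverse tower function of the rank $r$ up to $O((\log r)^2)$. In this paper we show that, for $p \le R \le p^{\log p}$, both the largest and the typical depth of the simple groups of rank at most $R$ have order $\sqrt{\log_p R}$. For arbitrary $p$ and $R$, these depths are bounded if and only if $R$ is bounded by a fixed power of $p$. Finally, for fixed $p$, we prove that the depth is at least a constant multiple of $(\log r)^{1/2}$ for almost all $r$, and at most $(\log r)^{3/4+o(1)}$ for all $r$.
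\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $G$ be a connected linear algebraic group over an algebraically closed field $k$. A chain $G=G_0>G_1>\dots>G_t=1$ is \textit{unrefinable} if each $G_i$ is maximal among the proper closed connected subgroups of $G_{i-1}$. The least possible $t$ is the \textit{depth} $\lambda(G)$ of $G$.

\gap Burness, Liebeck and Shalev introduced this invariant in \cite{BLS2}, following their work on finite simple groups \cite{BLS1}. They proved that a simple group has depth at most $6$ in characteristic $0$. For a classical group $G$ of rank $r$ in characteristic $p>0$ they obtained
\begin{equation}\label{known}
\psi_p(r) \le \lambda(G) \le 2(\log_2 r)^2+12,
\end{equation}
where $\psi_p$ is the inverse of a function of tower type (Theorem $5$ of \cite{BLS2}). So the depth is unbounded, but (\ref{known}) leaves open how fast it grows, and how large the rank must be in terms of $p$ before it starts to grow. We know of no subsequent improvement to either bound. For associative algebras more is known: Sercombe and Shalev showed that the depth of the matrix algebra $M_n(k)$ has order $\log n$ (Theorem $1.6$ of \cite{SS}). We develop their method to study these two questions.

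\gap From now on $k$ has characteristic $p>0$. We write $\log$ for the natural logarithm. The letters $c$ and $C$ denote positive constants, which may change from one statement to the next. They, and all implied constants, are absolute unless they carry a subscript $p$.

\gap We begin by determining the order of the depth in the range where it first becomes large.

\begin{thm}\label{sharp} Let $R$ be an integer with $p \le R \le p^{\log p}$.

$(i)$ Every simple algebraic group $G$ of rank at most $R$ satisfies $\lambda(G) \le C\sqrt{\log_p R}$.

$(ii)$ For all but at most $\sqrt{R}$ of the positive integers $r \le R$, every simple algebraic group $G$ of rank $r$ satisfies $\lambda(G) \ge c\sqrt{\log_p R}$.
\end{thm}

\noindent The lower bound in (\ref{known}) is $O(1)$ throughout this range. Our proof of part $(i)$ works for all $R$ with $p\le R \le p^{\sqrt{p}}$.

\gap Next we remove the upper restriction on $R$. Let $\Lambda_k(R)$ be the largest depth of a simple algebraic group over $k$ of rank at most $R$.

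\begin{thm}\label{uniform} For every integer $R \ge p$ we have $c(\log_p R)^{1/4} \le \Lambda_k(R) \le C\log_p R$.
\end{thm}

\noindent This tells us at once how far the boundedness found in characteristic $0$ persists.

\begin{cor}\label{bounded} Let $k_1,k_2,\dots$ be algebraically closed fields of characteristics $p_1,p_2,\dots>0$, and let $R_1,R_2,\dots$ be positive integers. The sequence $\Lambda_{k_i}(R_i)$ is bounded if and only if the sequence $\log R_i/\log p_i$ is bounded.
\end{cor}

\noindent When the field is fixed, both exponents in Theorem \ref{uniform} can be improved.

\begin{thm}\label{fixed} Fix the prime $p$.

$(i)$ Every simple algebraic group $G$ of rank $r \ge 3$ satisfies $\lambda(G) \le C_p(\log r \cdot \log\log r)^{3/4}$.

$(ii)$ Let $R \ge 2$ be an integer. For all but at most $\sqrt{R}$ of the positive integers $r \le R$, every simple algebraic group $G$ of rank $r$ satisfies $\lambda(G) \ge c_p\sqrt{\log R}$.
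\end{thm}

\noindent Thus, for almost all ranks, the depth lies between $(\log r)^{1/2-o(1)}$ and $(\log r)^{3/4+o(1)}$, far from both sides of (\ref{known}). In particular, $\SL_n(k)$ has depth of smaller order than $M_n(k)$. Some ranks do have to be excluded in part $(ii)$; see the remark after Lemma \ref{descent}. We do not determine the exact exponent for fixed $p$. At the end of \S\ref{prooffixed} we give a statement about dimensions of simple modules which would imply that it is $1/2$.

\gap The idea that we take from \cite{SS} is the following. A short chain in $M_n(k)$ is obtained by passing to a parabolic subalgebra, then to its block diagonal part, and then merging equal factors diagonally, so that a repeated factor is paid for only once. Conversely, any chain is controlled by following the simple factors of its semisimple quotients. (Diagonal subgroups and passage to quotients are also used in \cite{BLS2}.) We read this as saying that a chain is a computation of the integer $n$. For groups, two operations are available besides addition: multiplication, and taking the dimension of a restricted simple module. The depth is governed by the number of values that the last operation can produce, and most of our work goes into estimating this number.

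\gap Counting short computations, and expanding in a large base, are classical techniques for addition chains, due to Erd\H{o}s \cite{E} and Brauer \cite{B} respectively. Guralnick, Larsen and Tiep \cite{GLT} bounded the number of restricted simple modules of dimension at most $N$ by a fixed power of $N$. We need bounds of the form $N^{o(1)}$, and these are given in Lemmas \ref{countlarge} and \ref{countfixed}.

\section{Preliminaries}\label{preliminaries}

\noindent All subgroups are closed, and \textit{maximal} means maximal among proper connected subgroups. An isogeny induces an isomorphism between posets of connected subgroups, so it preserves depth.

\gap For a simply connected simple group, $L(\mu)$ denotes the simple module of highest weight $\mu=\sum a_i\omega_i$, where the $\omega_i$ are the fundamental weights. The weight $\mu$ is \textit{restricted} if $0 \le a_i<p$ for all $i$. In that case we call $\dim L(\mu)$ a \textit{restricted degree} of the group.

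\gap We use two results on subgroups of classical groups.

\begin{theorem}[Theorem $3$ of \cite{S}; see also Theorem $1$ of \cite{LS}]\label{class} Let $G$ be $\SL(V)$, $\Sp(V)$ or $\SO(V)$, of rank greater than $8$, with $\dim V$ even in the last case if $p=2$. A maximal subgroup $M$ of $G$ satisfies one of the following.

\noindent $(M1)$: $M$ is a maximal parabolic subgroup, or the connected stabiliser of a non-degenerate subspace or of a non-singular $1$-space.

\noindent $(M2)$: $V=V_1 \otimes V_2$, and $M$ is the product of classical groups on $V_1$ and on $V_2$.

\noindent $(M3)$: $M$ is simple, and $V$ is irreducible and tensor indecomposable for $M$.
\end{theorem}

\noindent In case $(M3)$, Steinberg's tensor product theorem shows that $\dim V$ is a restricted degree of the simply connected cover of $M$.

\begin{theorem}[Seitz \cite{S}]\label{overgroups} $(i)$ If $a,b \ge 2$ and $ab>4$ then $\SL_a \otimes \SL_b$ is maximal in $\SL_{ab}$.

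$(ii)$ Let $V$ be a non-trivial restricted simple module for $\SL_m$, and let $X$ be the image of $\SL_m$ in $\SL(V)$. Then every chain of connected subgroups between $X$ and $\SL(V)$ has length $O(1)$.
\end{theorem}

\noindent Part $(ii)$ is read off from \cite{S} as follows. The module $V$ is tensor indecomposable by $(1.6)$ of \cite{S}, so a connected group $Y$ with $X<Y \le \SL(V)$ is simple, irreducible and tensor indecomposable. By Theorem $1$ of \cite{S}, either $Y$ is $\SL(V)$, $\Sp(V)$, $\SO(V)$ or of exceptional type, or $(X,Y,V)$ occurs in Table $1$ of \cite{S}. That table has finitely many lines and, when $X$ is simple and tensor indecomposable on $V$, each line determines the type of $Y$ from that of $X$. Hence there are $O(1)$ possibilities for $\dim Y$.

\gap A \textit{computation} of length $t$ is a sequence of positive integers $1=n_0,n_1,\dots,n_t$ such that each $n_i$ with $i \ge 1$ is $n_j+n_l$, or $n_jn_l$, or a restricted degree of $\SL_{n_j}$, for some $j,l<i$. Let $\kappa(n)$ be the least length of a computation that contains $n$, and set $\sigma(X):=\max_{n \le X}\kappa(n)$.

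\gap The restricted degrees of $\SL_2$ are $1,\dots,p$. So, by expanding $n$ in base $p$ and using Horner's rule, we obtain
\begin{equation}\label{horner}
\kappa(n) \le 3\log_p n+3.
\end{equation}

\noindent The next lemma extends the construction of chains in the proof of Theorem $1.6$ of \cite{SS}.

\begin{lemma}\label{descent} If $G$ is simple of rank $r$ then $\lambda(G)=O(\sigma(r+1))$.
\begin{proof} Let $P=UL$ be the stabiliser of an $a$-space in $\SL_{a+b}$, with unipotent radical $U$ and Levi factor $L$. Then $U$ is a simple $L$-module on which the centre of $L$ induces every non-zero scalar. So $U$ has no proper non-trivial $L$-invariant subgroup, and the chain
$$\SL_{a+b}>P>L>\SL_a \times \SL_b$$
is unrefinable.

\gap Let $n_0,\dots,n_t$ be a computation. We may assume that its terms are distinct, and we regard $2\cdot 2$ as $2+2$. By the previous paragraph and Theorem \ref{overgroups}, there is an absolute constant $K$ such that, for each $i \ge 1$, some unrefinable chain of length at most $K$ leads from $\SL_{n_i}$ to a group isogenous to a product of at most two groups $\SL_{n_j}$ with $j<i$.

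\gap We claim that $\lambda\big(\prod_{a \in S}\SL_a\big) \le (K+2)i$ for every $S \subseteq \{n_0,\dots,n_i\}$. This is trivial for $i=0$, and by induction we may assume that $n_i \in S$. Follow the above chain in the factor $\SL_{n_i}$, keeping the other factors fixed. Up to isogeny we reach a product of groups $\SL_{n_j}$ with $j<i$, in which there are at most two repetitions. The diagonal is maximal in $\SL_a \times \SL_a$ for $a \ge 2$, so each repetition is removed in one further step. The claim follows by induction. In particular, $\lambda(\SL_n) \le (K+2)\kappa(n)$, which deals with type $A_r$.

\gap Groups of rank at most $8$ have bounded dimension, and hence bounded depth. So let $G$ be symplectic or orthogonal of rank $r>8$; if $p=2$ we replace type $B_r$ by the isogenous type $C_r$. The stabiliser of a maximal totally singular subspace has Levi factor $\GL_r$. Its unipotent radical has an invariant series with at most two factors, each of which is, up to duality and Frobenius twist, the natural module, its exterior square or (for $p$ odd) its symmetric square. These modules are simple, so the argument of the first paragraph gives $\lambda(G) \le 4+\lambda(\SL_r)$.
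\end{proof}
\end{lemma}

\noindent For example, the Steinberg module of $\SL_m$ has dimension $p^{m(m-1)/2}$. So if $m_1=3$ and $m_{i+1}=p^{m_i(m_i-1)/2}$ then $\lambda(\SL_{m_i})=O(i)$. This is why exceptions are needed in Theorem \ref{fixed}$(ii)$.

\gap Let $w_p(N)$ be the supremum, over all simply connected simple groups in characteristic $p$, of the number of restricted weights $\mu$ with $\dim L(\mu) \le N$. All our lower bounds come from the following lemma.

\begin{lemma}\label{counting} Let $R \ge 2$ be an integer, and let $B \ge \max\{\log w_p(2R+1),\sqrt{\log R}\}$. For all but at most $\sqrt{R}$ of the positive integers $r \le R$, every simple group $G$ of rank $r$ satisfies $\lambda(G) \ge c(\log R)/B$.
\begin{proof} For a connected group $H$, let $\rk(H)$ be the set of ranks of the simple factors of $H$ modulo its solvable radical. If $\overline{H}$ is a homomorphic image of $H$ then $\rk(\overline{H}) \subseteq \rk(H)$. For a finite set $E$ of positive integers, let $E^+$ be the set of those $r \le R$ for which some simple group of rank $r$ has a maximal subgroup $M$ with $\rk(M) \subseteq E$.

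\gap We first show that
\begin{equation}\label{choices}
|E^+|=O\big((|E|+1)^4e^B\big).
\end{equation}
It is enough to count the $r \in E^+$ with $r>8$, to which Theorem \ref{class} applies after an isogeny. In case $(M1)$, either $r$ or $r-1$ is a sum of at most four members of $E$. In case $(M2)$, each $\dim V_i$ is at most $4$ or is one of $a+1$, $2a$, $2a+1$ with $a \in E$. In case $(M3)$, $\dim V\le 2R+1$ is a restricted degree of one of the $O(|E|)$ simply connected simple groups with rank in $E$. Since $\dim V$ leaves at most two possibilities for $r$, we obtain (\ref{choices}).

\gap Now let $M$ be a maximal subgroup of a connected group $H$ of rank at most $R$. Each simple factor of $H$ modulo its radical gives a surjection $\pi:H \to S$ onto an adjoint simple group. Let $K$ be the identity component of $\ker \pi$. If $MK=H$ then $\pi(M)=S$, and the rank of $S$ lies in $\rk(M)$. Otherwise $K \le M$ and $\pi(M)$ is maximal in $S$, so the rank of $S$ lies in $\rk(M)^+$. The groups $K$ arising from two different factors generate $H$, so the second case occurs for at most one factor. Therefore $\rk(H) \setminus \rk(M)$ has at most one element, and is contained in $\rk(M)^+$.

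\gap Let $G=G_0>\dots>G_u=1$ be an unrefinable chain, where $G$ is simple of rank $r \le R$ and $u \le t$. Set $E_i:=\bigcup_{j \ge i}\rk(G_j)$. Then $E_u$ is empty, $r \in E_0$, and $E_{i-1}$ is obtained from $E_i$ by adding at most one element of $E_i^+$. By (\ref{choices}) there are at most $(Ct^4e^B)^t$ possibilities for $E_0$, and so at most $(Ct^5e^B)^t$ possibilities for $r$.

\gap Take $t=\lfloor c(\log R)/B \rfloor$ with $c \le 1$. If $t=0$ there is nothing to prove. Otherwise $1 \le t \le B$, so the number of possibilities for $r$ is $e^{O(tB)}$. This is at most $\sqrt{R}$ when $c$ is small enough.
\end{proof}
\end{lemma}

\noindent Conversely, a large supply of restricted degrees gives short computations, however these degrees are distributed. The covering of a prime field by sums of products in the next proof is a standard argument; see \cite{HI} for a sharper version.

\begin{lemma}\label{digits} There is an absolute constant $D_0$ with the following property. Suppose that $\SL_m$ has at least $D$ distinct restricted degrees that are at most $N$, where $D$ is an integer and $D \ge \max\{D_0,(\log N)^7\}$. Then, for all $X \ge 1$,
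$$\sigma(X) \le \sigma(3N^2)+\frac{13\log X}{\log D}+3\log_p(2mD)+6.$$
\begin{proof} Let $\mathcal{D}$ be a set of $D$ such degrees. For large $D$, the interval $(D,2D]$ contains at least $D/(2\log D)$ primes. The difference of two distinct members of $\mathcal{D}$ is divisible by at most $\log N/\log D$ of them. So there is a prime $q$ in this interval for which at most $D+2D\log N \le 3D\log N$ ordered pairs of members of $\mathcal{D}$ are congruent modulo $q$. By the Cauchy--Schwarz inequality, the image $A$ of $\mathcal{D}$ in $\mathbb{F}_q$ satisfies
$$|A| \ge D/(3\log N) \ge D^{6/7}/3>q^{5/6},$$
provided that $D_0$ is large.

\gap For $u \in \mathbb{F}_q$ set $T(u):=\sum_{a,b \in A}e^{2\pi i uab/q}$. If $u \ne 0$ then $|T(u)| \le \sqrt{q}\,|A|$, by Cauchy--Schwarz and Parseval's identity. So, for each $z \in \mathbb{F}_q$, the number of solutions in $A$ of $a_1a_2+a_3a_4+a_5a_6=z$ is
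$$\frac{1}{q}\sum_{u\in\mathbb{F}_q}T(u)^3e^{-2\pi i uz/q} \ge \frac{|A|^6}{q}-q^{3/2}|A|^3>0.$$
Hence any integer $n>3N^2$ can be written as
$$n=qn'+d_1d_2+d_3d_4+d_5d_6$$
with $d_1,\dots,d_6 \in \mathcal{D}$ and $1 \le n' \le n/q$. A computation that contains $m$, $q$ and $n'$ can be extended to contain $n$ in $13$ steps. Starting from $n \le X$, we reach an integer that is at most $3N^2$ after at most $\log X/\log D$ such reductions. The integers $m$ and $q$ need to be computed only once, and for this we use (\ref{horner}).
\end{proof}
\end{lemma}

\noindent We now turn to representations of $\SL_m$. We write a dominant weight $\mu=\sum a_i\omega_i$ as a sequence $\mu_1 \ge \dots \ge \mu_m$ with $a_i=\mu_i-\mu_{i+1}$, defined up to adding a constant. Let $I_1,\dots,I_g$ be disjoint subsets of $\{1,\dots,m\}$, and let $\mu|I_j$ denote the corresponding subsequences. A highest weight vector of $L(\mu)$ is also a highest weight vector for the subgroup $\prod_j \SL_{|I_j|}$ that acts on these sets of coordinates. Therefore
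\begin{equation}\label{levi}
\dim L(\mu) \ge \prod_{j=1}^g \dim L(\mu|I_j).
\end{equation}
The same reasoning applies to a standard Levi subgroup of type $A_{r-1}$ in a group of type $B_r$, $C_r$ or $D_r$, where restriction forgets just one coefficient of the weight. A group of rank at most $8$ has at most $p^8$ restricted weights. So, if $w'_p(N)$ is defined like $w_p(N)$ but using only the groups $\SL_m$, then
\begin{equation}\label{typeA}
w_p(N) \le p^8w'_p(N).
\end{equation}

\gap For a sequence of integers $y=(y_1,\dots,y_m)$ set $W(y):=\prod_{a<b}(y_a-y_b)/(b-a)$. We identify a set $Y$ of $m$ integers with its decreasing enumeration $y$, and we write $L(Y):=L(\mu)$ where $\mu_a=y_a-(m-a)$. The Weyl module of highest weight $\mu$ has dimension $W(Y)$. Taking dimensions in the Jantzen sum formula (II.$8.19$ of \cite{J}, valid for all $p$) gives
\begin{equation}\label{sum}
0 \le W(Y)-\dim L(Y) \le \sum_{a<b}\ \sum_{0<u<y_a-y_b} v_p(u)\,W(y^{a,b,u}).
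\end{equation}
Here $v_p$ is the $p$-adic valuation, and $y^{a,b,u}$ is obtained from $y$ by putting $y_b+u$ in position $a$ and $y_a-u$ in position $b$. In particular,
\begin{equation}\label{alcove}
\dim L(Y)=W(Y) \quad \text{if } \max Y-\min Y \le p.
\end{equation}

\gap Define $d(\mu):=\sum_{i=1}^{m-1}a_i\min\{i,m-i\}$.

\begin{lemma}\label{dimension} If $\mu$ is a restricted weight of $\SL_m$ then $\dim L(\mu) \ge p^{d(\mu)/(p-1)}$.
\begin{proof} Let $h=\lfloor m/2 \rfloor$. Grade $L=L(\mu)$ by letting the degree of a weight $\nu$ be the coefficient of the simple root $\alpha_h$ in $\mu-\nu$. The lowest weight has degree $\sum_{i \le h}(\mu_i-\mu_{m+1-i})=d(\mu)$.

\gap Let $f_1,\dots,f_l$ be the matrix units $e_{ab}\in\mathfrak{sl}_m$ with $a>h \ge b$. On $L$ they commute, raise degrees by $1$ and satisfy $f_i^p=0$. Since $\mu$ is restricted, $L$ is a simple $\mathfrak{sl}_m$-module by Curtis's theorem (II.$3.15$ of \cite{J}). By the Poincar\'e--Birkhoff--Witt theorem, $L$ is therefore generated by its part of degree $0$ as a module for the polynomial ring $F=k[f_1,\dots,f_l]$. Choose a vector $v$ of degree $0$ such that $Fv$ is non-zero in degree $d(\mu)$, and let $I$ be the annihilator of $v$ in $F$. This is a homogeneous ideal which contains each $f_i^p$.

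\gap Fix a monomial order. The monomials outside the initial ideal of $I$ form a basis of $F/I \cong Fv$, and this basis is closed under taking divisors. It contains a monomial $\prod f_i^{b_i}$ of degree $d(\mu)$, in which $b_i \le p-1$ for all $i$. Hence $\dim L \ge \prod_i(b_i+1)$. Finally, $b+1 \ge p^{b/(p-1)}$ for $0 \le b \le p-1$ by convexity.
\end{proof}
\end{lemma}

\section{Proof of Theorem \ref{sharp}}\label{proofsharp}

\noindent Set $x:=\log_p R$. We first prove part $(i)$, assuming only that $1 \le x \le \sqrt{p}$. By Lemma \ref{descent} it suffices to show that $\sigma(p^{2x})=O(\sqrt{x})$. If $p$ is bounded then so is $x$, and (\ref{horner}) applies. So we may take $p$ to be large.

\gap Let $s$ be an integer with $1 \le s \le p^{1/4}$. For a set $A$ of $s$ primes in the interval $(p/2,p)$, put $Y=A \cup \{0\}$. Then $L(Y)$ is a restricted module for $\SL_{s+1}$, and (\ref{alcove}) gives
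$$1!\,2!\cdots s!\cdot\dim L(Y)=\prod_{a \in A}a \prod_{a,a' \in A,\ a>a'}(a-a').$$
The prime divisors of the right hand side that exceed $p/2$ are precisely the members of $A$. So different sets $A$ give different degrees, all at most $N:=p^{s^2}$. The interval contains at least $p^{3/4}$ primes, so the number $D$ of sets $A$ satisfies $p^{s/2} \le (p^{3/4}/s)^s \le D \le p^s$. As $p$ is large, Lemma \ref{digits} applies, and it gives
$$\sigma(p^{12s^2}) \le \sigma(p^{3s^2})+O(s).$$
Let $s_0$ be the largest power of $2$ that is at most $\sqrt{x}$. Adding these inequalities for $s=1,2,4,\dots,s_0$, and using (\ref{horner}) for $\sigma(p^3)$, we find that $\sigma(p^{12s_0^2})=O(s_0)$. Since $12s_0^2 \ge 3x$, part $(i)$ follows.

\gap For part $(ii)$ we need two lemmas.

\begin{lemma}\label{support} Let $\mu$ be a restricted weight of $\SL_m$ with exactly $j$ non-zero coefficients $a_i$. Then $\log \dim L(\mu) \ge cj^{3/2}$.
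\begin{proof} Let $g=\lfloor \sqrt{j} \rfloor$. We may assume that $g \ge 16$. The function $\min\{i,m-i\}$ takes each value at most twice, so $d(\mu) \ge j^2/4$. If $p<2g$ then the result follows from Lemma \ref{dimension}. So let $p \ge 2g$.

\gap Choose $g^2$ indices at which the coordinates of $\mu$ are pairwise distinct, and cut them into $g$ consecutive blocks $I_1,\dots,I_g$ of size $g$. Call a block \textit{narrow} if its first and last coordinates differ by at most $p-g$, and \textit{wide} otherwise. For a narrow block $I$, formula (\ref{alcove}) applies to $\mu|I$, and each factor of the product $W$ is at least $2$. So $\dim L(\mu|I) \ge 2^{g(g-1)/2}$. If at least half of the blocks are narrow then we are done by (\ref{levi}).

\gap Otherwise, discard the first and the last $\lceil g/8 \rceil$ blocks. At least $g/8$ wide blocks remain. For each such block $I$, the indices $i$ with $\min I \le i<\max I$ satisfy $\min\{i,m-i\} \ge g^2/8$, and the corresponding $a_i$ have sum greater than $p/2$. Thus $d(\mu) \ge pg^3/128$, and Lemma \ref{dimension} completes the proof.
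\end{proof}
\end{lemma}

\begin{lemma}\label{countlarge} If $N \ge p$ then $\log w_p(N)=O\big(\sqrt{\log N\log p}+(\log N)^{3/4}\big)$.
\begin{proof} By (\ref{typeA}) it suffices to count the restricted weights $\mu$ of a fixed group $\SL_m$ with $\dim L(\mu) \le N$. Normalise so that $\mu_m=0$, and let $Z \subseteq \{0,\dots,p-1\}$ be the set of residues of the coordinates of $\mu$. By Lemma \ref{support} there is an integer $J \ge 2$, depending only on $N$, such that $J=O((\log N)^{2/3})$ and $\mu$ has at most $J$ distinct coordinates.

\gap If $a_i \ne 0$ then the orbit of $\mu$ under the Weyl group has size at least $\binom{m}{i}$, and so $\min\{i,m-i\} \le \log_2 N$. Hence there are at most $(2\log_2N+1)^J$ possibilities for the set $\{i: a_i \ne 0\}$. Given this set and $Z$, there are at most $J^J$ possibilities for the sequence of residues of the coordinates. This sequence determines $\mu$, because $\mu$ is restricted. So each $Z$ arises from at most $\exp O((\log N)^{3/4})$ weights, and it remains to count the sets $Z$.

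\gap For $0 \le l \le \lceil \log_2 p \rceil$ let $Z_l:=\{\lfloor z/2^l \rfloor : z \in Z\}$. We claim that
\begin{equation}\label{scales}
|Z_l| \le 4+O\big(\sqrt{(\log N)/l}\,\big) \quad \text{whenever } 2^l \ge J^6.
\end{equation}
Write $H=2^l$. We may assume that $|Z_l|>4$. Discard the two largest members of $Z_l$, keep every second member of the remainder, and lift those kept to $Z$. This gives $n \ge (|Z_l|-2)/2$ residues whose positive differences all lie strictly between $H$ and $p-H$. Choose coordinates of $\mu$ with these residues. They form a dominant weight $\nu$ of $\SL_n$, and $\dim L(\nu) \le N$ by (\ref{levi}).

\gap Let $\rho$ be half the sum of the positive roots of $\SL_n$. As $n \le J \le H$, the residue of $\langle \nu+\rho,\alpha^\vee \rangle$ modulo $p$ lies strictly between $H$ and $p$ for every positive root $\alpha$. By the strong linkage principle (II.$6.13$ of \cite{J}), if $L(\nu')$ is a composition factor of the Weyl module of highest weight $\nu$ and $\nu' \ne \nu$, then $\nu' \le \nu-b\alpha$ for some positive root $\alpha$ and some positive integer $b \equiv \langle \nu+\rho,\alpha^\vee \rangle \pmod p$. So $\nu-\nu'$ has height greater than $H$. Consequently, for $\beta$ of height at most $H$, the weight $\nu-\beta$ has the same multiplicity in $L(\nu)$ as in the Weyl module. Since all coefficients of $\nu$ exceed $H$, this is also its multiplicity in the Verma module in characteristic $0$.

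\gap A monomial in the negative root vectors with all exponents at most $H/n^3$ lowers the height by at most $H$. Counting these monomials, and using $n^3 \le J^3 \le \sqrt{H}$, we obtain
$$N \ge (H/n^3)^{n(n-1)/2} \ge 2^{ln(n-1)/4}.$$
This proves (\ref{scales}).

\gap The last of the sets $Z_l$ is $\{0\}$. Given $Z_l$, there are at most $3^{|Z_l|}$ possibilities for $Z_{l-1}$. We use (\ref{scales}) where it applies, and $|Z_l| \le J$ for the other $O(\log J)$ values of $l$. The logarithm of the number of possible sets $Z=Z_0$ is then
$$O\Big(J\log J+\log p+\sum_{l=1}^{\lceil \log_2 p \rceil}\sqrt{(\log N)/l}\Big)=O\big((\log N)^{3/4}+\sqrt{\log N\log p}\big),$$
as required.
\end{proof}
\end{lemma}

\noindent Let $R \ge p$ be any integer. Lemmas \ref{counting} and \ref{countlarge} show that, for all but at most $\sqrt{R}$ of the positive integers $r \le R$, every simple group $G$ of rank $r$ satisfies
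\begin{equation}\label{lower}
\lambda(G) \ge c\min\big\{(\log_p R)^{1/2},(\log R)^{1/4}\big\}.
\end{equation}
If $R \le p^{\log p}$ then $\log R \ge (\log_p R)^2$, so the minimum is its first term. This proves part $(ii)$.

\section{Proof of Theorem \ref{uniform}}\label{proofuniform}

\noindent The upper bound follows from Lemma \ref{descent} and (\ref{horner}). For the lower bound, note that $\sqrt{R}<R$, so (\ref{lower}) holds for some simple group of rank at most $R$. Since $\log_p R \ge 1$ and $\log R \ge \log 2\cdot\log_p R$, the right hand side of (\ref{lower}) is at least a constant multiple of $(\log_p R)^{1/4}$.

\section{Proof of Theorem \ref{fixed}}\label{prooffixed}

\noindent Part $(ii)$ is obtained by combining Lemma \ref{counting} with the following estimate.

\begin{lemma}\label{countfixed} If $N \ge 2$ then $\log w_p(N)=O(\sqrt{p\log N})$.
\begin{proof} Let $\mu$ be a restricted weight of $\SL_m$ with $\dim L(\mu) \le N$. By Lemma \ref{dimension} we have $d(\mu) \le E:=p\log_2N$. Form one partition with $a_i$ parts equal to $i$ for each $i \le m/2$, and another with $a_i$ parts equal to $m-i$ for each $i>m/2$. These partitions determine $\mu$, and each has size at most $E$. There are $\exp O(\sqrt{E})$ partitions of size at most $E$, so the result follows from (\ref{typeA}).
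\end{proof}
\end{lemma}

\noindent For part $(i)$ we need many distinct restricted degrees. Formula (\ref{alcove}) no longer helps, since it requires $m \le p+1$. Instead, we construct Weyl modules whose radical is an exponentially small fraction of the whole module. We then separate the dimensions of their simple quotients by a Diophantine argument. The pairing of terms of (\ref{sum}) used below is the familiar one behind the Jantzen--Schaper formula; see \cite{JM}.

\begin{lemma}\label{many} Let $P$ be an integer that is large in terms of $p$. There is an $m \le 12pP^3$ such that $\SL_m$ has at least $\exp\big(P/(20\log P)\big)$ distinct restricted degrees that are at most $\exp(24pP^4/\log P)$.
\begin{proof} Let $h$ be the number of primes up to $P$, and let $s=\lfloor h/2 \rfloor+1$. For large $P$ we have $h \ge P/(2\log P)$ and $s \le 2P/\log P$; in particular $P^{2s} \le e^{4P}$. Let $Q$ be a power of $p$ with $12P^2 \le Q<12pP^2$. Set $M:=PQ$ and $m:=M+1-s$.

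\gap For an $s$-subset $Z$ of $\{0,\dots,P\}$ define
$$Y_Z:=\{0,\dots,M\} \setminus QZ.$$
This set has $m$ elements, and consecutive elements differ by $1$ or $2$. So the highest weight of $L(Y_Z)$ is a sum of at most $s$ distinct fundamental weights. It is therefore restricted. Moreover, $L(Y_Z)$ is a composition factor of a tensor product of at most $s$ exterior powers of $k^m$, and so
$$\dim L(Y_Z) \le 2^{ms} \le \exp(24pP^4/\log P).$$

\gap For a finite set $S$ of integers, let $\Delta(S)$ be the product of its positive differences, taken over all pairs. If $X$ and $Y$ are complementary subsets of $\{0,\dots,M\}$ and $\Pi=\prod_{x \in X,y \in Y}|x-y|$, then
$$\Delta(X \cup Y)=\Delta(X)\Delta(Y)\Pi \quad \text{and} \quad \prod_{x \in X}x!\,(M-x)!=\Delta(X)^2\Pi.$$
It follows that
\begin{equation}\label{holes}
W(Y_Z)=\gamma\,\Delta(Z)\prod_{z \in Z}\binom{M}{Qz},
\end{equation}
where $\gamma>0$ does not depend on $Z$. We claim that
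\begin{equation}\label{approx}
(1-e^{-7P})W(Y_Z) \le \dim L(Y_Z) \le W(Y_Z).
\end{equation}

\gap Apply (\ref{sum}) to $Y=Y_Z$. The integers $y_b+u$ and $y_a-u$ lie strictly between $y_b$ and $y_a$. So $W(y^{a,b,u})=0$ unless they are distinct members of $QZ$. In that case call them $x$ and $x'$, with $x<x'$. Then $y_b=x-t$ and $y_a=x'+t$ for some $t>0$. Each triple $(x,x',t)$ that occurs does so for exactly two values of $u$, namely $t$ and $t+x'-x$, and the two resulting sequences differ by a transposition. The triple therefore contributes
$$\pm\big(v_p(t+x'-x)-v_p(t)\big)W(Y'),$$
where $Y'$ is obtained from $Y_Z$ by replacing $x-t$ and $x'+t$ with $x$ and $x'$.

\gap Now $Q$ is a power of $p$ that divides $x'-x$, so this contribution vanishes unless $Q$ divides $t$. At most $s^2P$ triples remain, each with a coefficient of absolute value at most $\log_2 M$. For each of them $Y'=Y_{Z'}$, where $Z'\subseteq\{0,\dots,P\}$ is obtained from $Z$ by moving two elements. In particular, $\Delta(Z')/\Delta(Z) \le P^{2s}$.

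\gap Set $f(z):=\log\binom{M}{z}$. For $0<z<M$ we have
$$2f(z)-f(z-1)-f(z+1)=\log\Big(1+\frac{1}{z}\Big)+\log\Big(1+\frac{1}{M-z}\Big) \ge \frac{1}{M}.$$
Write $f_1(z)=f(z+1)-f(z)$. Since $t \ge Q$, we obtain
\begin{align*}
f(x)+f(x')-f(x-t)-f(x'+t)&=\sum_{i=0}^{t-1}\big(f_1(x-t+i)-f_1(x'+i)\big)\\
&\ge t(x'-x+t)/M \ge Q^2/M \ge 12P.
\end{align*}
So $W(Y_{Z'}) \le e^{4P-12P}W(Y_Z)$ by (\ref{holes}). As $s^2P\log_2M \le e^P$ for large $P$, the claim (\ref{approx}) follows.

\gap For a set $A$ of $s-1$ primes up to $P$, define $\phi(A):=\prod_{a \in A}a/(a-1)$. By (\ref{holes}),
\begin{equation}\label{ratio}
\frac{W(Y_{A \cup \{0\}})}{W(Y_{A \cup \{1\}})}=\binom{M}{Q}^{-1}\phi(A).
\end{equation}
Let $A'\ne A$ be another such set. The largest prime in the symmetric difference of $A$ and $A'$ has valuation $\pm 1$ in $\phi(A)/\phi(A')$. So this quotient is a ratio of two different positive integers, both at most $P^{2s} \le e^{4P}$. Hence
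$$|\log \phi(A)-\log \phi(A')| \ge e^{-4P}.$$
If $\dim L(Y_{A \cup \{b\}})=\dim L(Y_{A' \cup \{b\}})$ held for both $b=0$ and $b=1$, then (\ref{approx}) and (\ref{ratio}) would bound the left hand side by $4e^{-7P}$, a contradiction.

\gap Thus $A$ is determined by a pair of the degrees $\dim L(Y_Z)$. The number $D$ of distinct such degrees therefore satisfies $D^2 \ge \binom{h}{\lfloor h/2 \rfloor} \ge 2^{\lfloor h/2 \rfloor}$, and so $\log D \ge P/(20\log P)$.
\end{proof}
\end{lemma}

\noindent We can now prove part $(i)$. Let $X$ be large in terms of $p$, and write $y=\log X$. Set $P:=\lfloor \varepsilon(y\log y)^{1/4} \rfloor$, where $\varepsilon>0$ depends only on $p$ and is small enough that $24pP^4/\log P \le y/5$. By Lemma \ref{many}, we may apply Lemma \ref{digits} with
$$N=X^{1/5}, \qquad D=\big\lceil \exp\big(P/(20\log P)\big) \big\rceil$$
and some $m \le 12pP^3$. Here $3N^2 \le X^{1/2}$, and $\log D$ has order $y^{1/4}(\log y)^{-3/4}$. We conclude that
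$$\sigma(X) \le \sigma(X^{1/2})+O_p\big((y\log y)^{3/4}\big).$$
Iterate this inequality until the argument of $\sigma$ is bounded in terms of $p$. Each iteration halves $y$, so the error terms are dominated by a geometric series. Hence $\sigma(X)=O_p\big((\log X \cdot \log\log X)^{3/4}\big)$, and Lemma \ref{descent} completes the proof of Theorem \ref{fixed}.

\gap The gap between the two parts of Theorem \ref{fixed} comes entirely from the gap between Lemmas \ref{countfixed} and \ref{many}. Indeed, suppose that for every large $N$ some $\SL_m$ with $\log m=O_p(\sqrt{\log N})$ has at least $\exp(c_p\sqrt{\log N})$ distinct restricted degrees up to $N$. The argument just given would then yield $\lambda(G)=O_p(\sqrt{\log r})$, matching part $(ii)$. We have not been able to prove this supposition.

\end{document}
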